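\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
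\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\HIG}{\mathrm{HIG}}
\newcommand{\FM}{\mathsf S}
\newcommand{\etab}{{\bar\eta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An ADE classification of torsion families]{An ADE classification of torsion families of abelian schemes of $\GL_2$-type via Hasse invariants and the Fourier--Mukai transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four-punctured line carries a family of rank-$2$ Higgs bundles, parametrized by an elliptic curve, on which the Higgs--de Rham flow is multiplication by $p$ and whose motivic members are the torsion points. Yang and Zuo asked whether other abelian varieties play this role when there are more punctures. We find all such families having a cusp, on all curves, up to finite base change. The abelian variety can always be replaced by an elliptic curve. The family is then the twisted cohomology of a cover of the dual curve with two moving branch points, and the cover is governed by a root system of type $A$, $D$ or $E$. Every type occurs, the known family has type $A_1$, and there are infinitely many commensurability classes. The main step is a converse theorem which recognizes Euler integrals from their monodromy.
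\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $X$ be a smooth projective connected curve over $\Qbar\subset\bC$, let $D$ be a reduced divisor on it, and put $U=X\setminus D$ and $\Omega=\Omega^1_X(\log D)$. An abelian scheme $B\to U$ is \emph{of $\GL_2$-type} if a number field of degree $\dim(B/U)$ acts on it up to isogeny. Its first cohomology then splits into eigen-summands of rank $2$. Suppose that one of these has trivial determinant and unipotent local monodromy, and is not unitary. Its Kodaira--Spencer map is a graded Higgs bundle
\begin{equation}\label{eq:higgs}
(L\oplus L^{-1},\theta),\qquad 0\neq\theta\colon L\to L^{-1}\otimes\Omega,\qquad \deg L>0.
\end{equation}
Let $\HIG=\HIG(X,D)$ be the projective moduli space of all Higgs bundles \eqref{eq:higgs}. By Simpson \cite{Sim90}, each $y\in\HIG(\bC)$ comes from a variation of Hodge structure $\bL_y$ of rank $2$. The point $y$ is \emph{motivic} if $\bL_y$ is an eigen-summand of an abelian scheme of $\GL_2$-type.

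Modulo $p$, the space $\HIG$ carries a partially defined self-map $\Phi=\Gr\circ C^{-1}$, the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZ19}. Motivic Higgs bundles are periodic for the flow at almost all places, with bounded period \cite{KS20}. Yang and Zuo \cite{YZ23} proposed to use the flow to locate the motivic points. They treated the four-punctured line with parabolic structure of type $(1/2)_\infty$, where the moduli space is $\bP^1$. (On a double cover the parabolic structure disappears and one is in the setting \eqref{eq:higgs}.)

\begin{theorem}[Lin--Sheng--Wang \cite{LSW22}, Yang--Zuo \cite{YZ23}, Lam--Litt \cite{LL23}]\label{thm:known}
Let $A\to\bP^1$ be the elliptic curve branched at the four punctures. The flow is induced by multiplication by $p$ on $A$, and the motivic Higgs bundles are the images of the torsion points of $A$.
\end{theorem}

This had been conjectured by Sun, Yang and Zuo \cite{SYZ22}. At the end of \cite[\S1]{YZ23}, Yang and Zuo ask two things about the line with $n$ punctures: whether the flow again comes from multiplication by $p$ on an abelian variety, and whether torsion points again account for motivic Higgs bundles. We make these two properties into a definition, for an arbitrary curve.

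\begin{definition}\label{def:torsion}
A \emph{torsion family} is a non-constant morphism $f\colon A\to\HIG$ from an abelian variety over $\Qbar$ such that
\begin{enumerate}
\item[(T1)] at almost all places, $\Phi(f(a))=f(pa)$ for all $a\in A(\overline\bF_p)$;
\item[(T2)] $f(a)$ is motivic for every torsion point $a$.
\end{enumerate}
We write $\bL_a=\bL_{f(a)}$. A \emph{cusp} of $f$ is a point of $D$ around which some $\bL_a$ has non-trivial monodromy.
\end{definition}

Here is a source of examples. Let $E$ be an elliptic curve. A point $a$ of the dual curve $E^\vee$ is a line bundle $P_a$ on $E$, and we write $\chi_a$ for the corresponding unitary local system.

\begin{definition}\label{def:root}
Let $R$ be an irreducible root system of type $A$, $D$ or $E$. A \emph{Hurwitz datum of type $R$} on $X$ consists of an elliptic curve $E$, a non-constant map $z\colon X\to E$ with $z\ne-z$ on $U$, and a local system $\bW$ on the complement of the graphs of $\pm z$ in $U\times E$, with stalk $\bQ R$, such that
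\begin{enumerate}
\item the monodromy of $\bW$ lies in the finite group $\Aut(R)$;
\item the local monodromies along the two graphs are reflections in roots;
\item the monodromy group on a fibre $E\setminus\{\pm z(x)\}$ contains the Weyl group.
\end{enumerate}
With $j$ the inclusion into $U\times E$, put
\[\bM_a(\bW)=R^1\pr_{U*}\,j_*(\bW\otimes\chi_a),\qquad a\in E^\vee(\bC).\]
\end{definition}

The local system $\bM_a(\bW)$ has rank $2$, whatever the rank of $R$, because each reflection contributes $-1$ to the Euler characteristic. Our main result is that there are no other examples.

\begin{theorem}\label{thm:A}
Let $f\colon A\to\HIG(X,D)$ be a torsion family with a cusp. There are a finite cover $X'\to X$, a Hurwitz datum $(E,z,\bW)$ on $X'$ and a surjective homomorphism $\iota\colon A\to E^\vee$ such that, on a dense open subset of $X'$,
\[\bL_a\cong\bM_{\iota(a)}(\bW)\qquad\text{for all }a\in A(\bC).\]
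\end{theorem}

Call two torsion families over elliptic curves \emph{commensurable} if they agree after pullback to a common finite cover of the base curves and composition with isogenies.

\begin{theorem}\label{thm:B}
Let $(E,z,\bW)$ be a Hurwitz datum over $\Qbar$.
\begin{enumerate}
\item After a finite base change, the Higgs bundles of the $\bM_a(\bW)$ form a torsion family $f\colon E^\vee\to\HIG$.
\item For $a\in E^\vee(\Qbar)$ the following are equivalent: $a$ is torsion; $f(a)$ is motivic; $f(a)$ is periodic with bounded period at almost all places.
\end{enumerate}
Moreover, every pair $(E,R)$ occurs in a datum whose family has a cusp. These families fall into infinitely many commensurability classes.
\end{theorem}

The description in \cite{LL23} shows that the family of Theorem~\ref{thm:known} has type $A_1$. In type $A_{d-1}$ one obtains the groups $H^1(C,\chi_a)$, where $C$ runs through the curves of genus $2$ with a map of degree $d$ to $E$. Part (2) proves, for the Higgs bundles in all these families, the conjecture of \cite[\S1]{YZ23} that bounded periods characterize motivic Higgs bundles.

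We deduce Theorem~\ref{thm:A} from a statement whose hypothesis involves no flow and no motives. Let $\Lambda$ be the character group of the compact torus $A(\bC)$, so that $\bZ[\Lambda]$ is the ring of trigonometric polynomials with integer coefficients.

\begin{theorem}\label{thm:C}
Let $f\colon A\to\HIG$ be a non-constant morphism over $\Qbar$ with a cusp. Assume that
\begin{enumerate}
\item[(L)] for every $\gamma\in\pi_1(U(\bC))$, the function $a\mapsto\tr(\gamma\mid\bL_a)$ lies in $\bZ[\Lambda]$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:A} holds.
\end{theorem}

The bound on the dimension needs only one prime, and it settles the first question of Yang and Zuo.

\begin{corollary}\label{cor:question}
Let $p$ be odd and $n\ge5$. Let $\bP^{n-3}$ be the largest component of the moduli space of graded Higgs bundles of type $(1/2)$ on a line with $n$ punctures over $\overline\bF_p$. No surjective morphism from an abelian variety to $\bP^{n-3}$ carries multiplication by $p$ to the flow, even generically.
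\end{corollary}

\begin{remark}
The closest earlier work is that of Lam and Litt \cite{LL23}, and the construction in Theorem~\ref{thm:B} extends theirs. They pass from $\bL_a$ to a local system with virtually abelian monodromy by middle convolution. The same operation links finite braid orbits to reflection groups in \cite{LLL23}. In our situation no such operation is given in advance, and the problem is to construct its kernel $\bW$. For this we adapt an idea of Deligne and Serre \cite{DS74} from the theory of modular forms of weight one. We also use the Fourier--Mukai transform of Frobenius modules, as in the work of Hacon and Patakfalvi \cite{HP16} and Baudin \cite{Bau25}. For Hurwitz spaces of Weyl group covers see Kanev \cite{Kan26}.
\end{remark}

The proof of Theorem~\ref{thm:A} uses the cusp and both of (T1) and (T2). We leave the following open.

\begin{question}
Does {\rm(T1)} alone imply {\rm(T2)}?
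\end{question}

\section*{\bf Structure of the paper}

\subsection*{The idea}
Suppose that $\bL_a=\bM_a(\bW)$, and reduce modulo $p$. At $x\in U(\bF_q)$ the trace of Frobenius on $\bL_a$ is a character sum
\[t_x(a)=-\sum_{u\in E(\bF_q)}w(x,u)\chi_a(u),\]
where $w$ is the trace function of $\bW$. We read this formula backwards and \emph{define} $w$ as the Fourier transform of $t_x$. Up to a correction factor, $w$ has three properties. Its values are integers, by (L). Its mean square is bounded, by the Weil bound and Parseval's identity. Modulo $p$ it is the trace function of an $\bF_p$-local system, because $t_x(a)$ is congruent to a Hasse invariant which depends algebraically on $a$. Together these force the essential part of that local system to have monodromy of order bounded independently of $p$. For large $p$ it therefore lifts to characteristic zero, and the lift is $\bW$.

\subsection*{Technical steps}
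\begin{itemize}
\item Section~\ref{sec:laurent} derives (L) from (T1) and (T2). This reduces Theorem~\ref{thm:A} to Theorem~\ref{thm:C}.
\item Section~\ref{sec:flow} studies the flow in families, bounds the dimension, and constructs the Hasse invariant on $X\times A$.
\item Section~\ref{sec:traces} defines $t_x(a)$ and proves the integrality and the congruence.
\item Section~\ref{sec:FM} constructs the $\bF_p$-local system and controls its ramification.
\item Section~\ref{sec:lift} lifts it and proves Theorem~\ref{thm:C}.
\item Section~\ref{sec:exist} proves Theorem~\ref{thm:B}. It does not depend on Sections~\ref{sec:traces}--\ref{sec:lift}.
\end{itemize}

\section*{Conventions, Notation, and Terminology}
\begin{itemize}
\item ``Almost all places'' means all places above all but finitely many primes. The flow is formed with the lifting of $(X,D)$ given by an integral model.
\item We put $k=\overline\bF_p$ and $q=p^n$. For a scheme defined over $\bF_p$, the letter $F$ denotes its Frobenius endomorphism, extended $k$-linearly after base change. On an abelian variety, $V$ is the Verschiebung, so $VF=p$.
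\item Frobenius elements at closed points are geometric. The cyclotomic character is $\varepsilon$.
\item $\bP(H)$ is the space of lines in $H$.
\end{itemize}

\section{\bf The monodromy of a torsion family}\label{sec:laurent}

This section proves that torsion families satisfy (L). We begin with two standard facts.

\subsection{The complex correspondence}
The map $y\mapsto\bL_y$ is injective. The local system $\bL_y$ is irreducible and real, has trivial determinant, and has unipotent monodromy around each $c\in D$. This monodromy is non-trivial exactly when $\theta(c)\ne0$ \cite{Sim90}. The traces of $\bL_y$ are continuous in $y$ \cite[Theorem 7.13]{BBT24}.

\subsection{The flow}
Let $y\in\HIG(k)$ with $p$ odd. Its inverse Cartier transform $C^{-1}(y)$, taken along the absolute Frobenius, is a logarithmic connection \cite{OV07,LSZ19}. It is an extension of $L^p$ by $L^{-p}$ with non-zero nilpotent $p$-curvature. Hence $L^{-p}$ is its only horizontal line subbundle, and it is a stable connection. If the underlying bundle is unstable, $\Phi(y)\in\HIG(k)$ is the graded Higgs bundle of the Harder--Narasimhan filtration.

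Let $B/U$ be of $\GL_2$-type with unipotent local monodromy. Let $H=\bigoplus_\tau H_\tau$ be its logarithmic de Rham bundle, where $\tau$ runs through the embeddings of the field of multiplications. At almost all places $\fp$, with Frobenius automorphism $\sigma_\fp$,
\begin{equation}\label{eq:faltings}
C^{-1}(\Gr H_\tau \bmod \fp)\cong H_{\sigma_\fp\tau}\bmod\fp.
\end{equation}
See \cite[Theorem 6.2]{Fal89} and \cite{LSZ19,KS20}. The same holds for the isotypic parts of $H^1$ of a semistable family of curves with an action of a finite group $G$. In that case it holds at every unramified place prime to $6|G|$ at which $(X,D)$ has good reduction and the family stays semistable over $X$ and smooth over $U$.

\begin{proposition}\label{prop:L}
A torsion family satisfies {\rm(L)}.
\end{proposition}

\begin{proof}
Let $a$ be torsion, and write $f(a)=\Gr H_\tau$ for some $B$. By specialization we may take $B$ over $\Qbar$. Fix $\sigma\in\Gal(\Qbar/\bQ)$. By Chebotarev's theorem, \eqref{eq:faltings} and (T1), there are infinitely many places at which $H_{\sigma\tau}$ is unstable with graded Higgs bundle $f(\varepsilon(\sigma)a)$. The same is then true in characteristic zero. In particular $H_{\sigma\tau}$ is not unitary, so its Hodge filtration is its Harder--Narasimhan filtration. Therefore
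\begin{equation}\label{eq:conj}
\bL_a^\sigma\cong\bL_{\varepsilon(\sigma)a},
\end{equation}
where $\sigma$ acts on the coefficients.

Fix $\gamma$ and let $T(a)=\tr(\gamma\mid\bL_a)$, a continuous function. Let $a$ have prime order $\ell$. By \eqref{eq:conj}, $T(a)\in\bZ[\zeta_\ell]$, and its conjugates are the $T(ia)$ with $0<i<\ell$. For $\lambda,\lambda'\in\Lambda$ we get
\[\frac1\ell\sum_{i=0}^{\ell-1}T(ia)\bigl(\lambda(ia)-\lambda'(ia)\bigr)=\frac1\ell\operatorname{Tr}_{\bQ(\zeta_\ell)/\bQ}\Bigl(T(a)\bigl(\lambda(a)-\lambda'(a)\bigr)\Bigr)\in\bZ,\]
because the trace maps the ideal $(1-\zeta_\ell)$ into $\ell\bZ$. Choose such points with $\ell\to\infty$ so that each non-trivial character is eventually non-trivial on $a$. The subgroups $\langle a\rangle$ equidistribute, so any two Fourier coefficients of $T$ differ by an integer. The coefficients are square summable. They are therefore integers, and almost all are zero.
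\end{proof}

Conversely, (L) implies \eqref{eq:conj}. Since the traces are real, (L) also gives $f(-a)=f(a)$. The map $A\to\operatorname{Pic}(X)$ recording the line bundle in \eqref{eq:higgs} is thus even, and hence constant, with value $L$ say. So $f$ is a morphism
\begin{equation}\label{eq:f}
f\colon A\to\bP(H),\qquad H=H^0(X,L^{-2}\otimes\Omega).
\end{equation}
It is given by the line bundle $N=f^*\mO(1)$ and a tensor $\theta\in H\otimes H^0(A,N)$ with $\theta_a\neq0$ for every $a$.

\section{\bf The Higgs--de Rham flow in families and the Hasse invariant}\label{sec:flow}

In this section $p$ is odd, $(X,D)$ is given over $k$ with a lifting to $W_2(k)$, and $f$ is a morphism of the form \eqref{eq:f} over $k$. To simplify the notation we suppose that everything is defined over $\bF_p$. Proposition~\ref{prop:flow} holds without this assumption: one uses the relative Frobenius of $X$, the Frobenius twist of $f$, and $V\colon A^{(p)}\to A$.

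\subsection{The flow has no base points}
Apply the $k$-linear inverse Cartier transform to the family, along $X$ only. We get a bundle on $X\times A$ with a logarithmic connection relative to $A$,
\[0\to L^{-p}\boxtimes N\to\mH\to L^p\boxtimes\mO_A\to0 .\]
Locally, regard $\theta$ as a logarithmic $1$-form. Then $\mH$ has a basis $v_0,v_1$, with $v_0$ spanning the subbundle, such that
\begin{equation}\label{eq:local}
\nabla v_0=0,\qquad\nabla v_1=v_0\otimes\tilde\theta,\qquad \mathrm{Car}(\tilde\theta)=\theta.
\end{equation}
Here $\mathrm{Car}$ is the Cartier operator, and $\tilde\theta$ has the same residues as $\theta$. Since $C^{-1}(f(a))=\mH_{Fa}$, the identity $\Phi(f(a))=f(pa)$ says that $\Gr\mH_b=f(Vb)$ for $b=Fa$.

\begin{proposition}\label{prop:flow}
Suppose that $\Phi(f(a))=f(pa)$ on a Zariski dense subset of $A(k)$. Then this holds on all of $A(k)$, and $\dim f(A)\le1$. There are a line bundle $Q$ on $A$ and a subbundle $e\colon L\boxtimes Q\hookrightarrow\mH$ with $e\wedge\nabla e=V^*\theta$.
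\end{proposition}

\begin{proof}
The sheaf $Q=\pr_{A*}(\mH\otimes L^{-1})$ is reflexive of rank one, hence invertible. The tautological map $e$ vanishes on no divisor $X\times T$, by the definition of $Q$. It vanishes on no divisor dominating $A$, by hypothesis. Its zero scheme $Z$ is therefore empty or of pure codimension $2$.

On a dense set of fibres, $e\wedge\nabla e$ is a non-zero multiple of $V^*\theta$. Thus $e\wedge\nabla e=s\cdot V^*\theta$ for a non-zero section $s$ of $N\otimes Q^{-2}\otimes V^*N^{-1}$. Let $l,\nu,\mu,\varsigma$ be the numerical classes of $L$, $N$, $Q^{-1}$, $\Div s$. As $V^*\nu=p\nu$, we have $2\mu=(p-1)\nu+\varsigma$. Hence
\[[Z]=c_2(\mH\otimes L^{-1}\otimes Q^{-1})=\bigl(-(p+1)l+\nu+\mu\bigr)\bigl((p-1)l+\mu\bigr)=-l\varsigma+\mu(\nu+\mu).\]
Let $\xi$ be an ample class on $A$ and $g=\dim A$. Then
\[0\le[Z]\cdot\xi^{g-1}=-\deg L\cdot(\varsigma\cdot\xi^{g-1})\le0.\]
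So $s$ has no zeros, and we absorb it into the notation. Now $e\wedge\nabla e$ is non-zero on every fibre $X\times\{a\}$, so $Z$ is finite over $A$. As $[Z]\cdot\xi^{g-1}=0$, it is empty. Finally $0=\mu(\nu+\mu)=\frac14(p^2-1)\nu^2$, which gives $\dim f(A)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
Pull back to the double cover branched at the parabolic point and at one other puncture. This commutes with the flow, and it embeds $\bP^{n-3}$ linearly in a space $\bP(H)$. Apply Proposition~\ref{prop:flow}.
\end{proof}

\subsection{The Hasse invariant}
Keep the hypothesis of the proposition. Assume also that $A$ is an ordinary elliptic curve over $\bF_p$ and that $0<\deg N<p$. The \emph{Hasse invariant}
\[h\in H^0(X,L^{p-1})\otimes H^0(A,Q^{-1})\]
is the map from $L^{-p}\boxtimes N$ to the cokernel of $e$. Locally $e=hv_1+h'v_0$, and
\begin{equation}\label{eq:hasse}
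V^*\theta=h^2\tilde\theta+h\,dh'-h'\,dh.
\end{equation}

\begin{lemma}\label{lem:pure}
The tensor $h$ is not of the form $h_1\otimes h_2$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:hasse} by $h^2$ and use \eqref{eq:local}. This gives $\mathrm{Car}(V^*\theta/h^2)=\theta$. If $h=h_1\otimes h_2$, then for general $a$ the line spanned by $\theta_a$ depends only on $Va$. So $f$ factors through the \'etale isogeny $V$ of degree $p$. This contradicts $\deg N<p$.
\end{proof}

Let $c\in D(\bF_p)$ with $\theta(c)\ne0$, and let $Z_c$ be the divisor of $\theta(c)\in H^0(A,N)$. Taking residues in \eqref{eq:hasse} gives
\begin{equation}\label{eq:cusp}
V^*Z_c=Z_c+2\Div h(c).
\end{equation}
In particular $V$ maps the support of $Z_c$ into itself. The set of points of odd multiplicity in $Z_c$ is finite and equal to its preimage under $V$, so it is empty. Write $Z_c=2Y$. Then $\Div h(c)=V^*Y-Y$, and $Q^{-1}\cong\mO(V^*Y-Y)$. We may therefore regard $h$ as a map
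\begin{equation}\label{eq:h}
h\colon (F\times1)^*\mL\to(1\times V)^*\mL,\qquad \mL=L^{-1}\boxtimes\mO(Y),
\end{equation}
normalized so that $h(c)$ is the inclusion $\mO(Y)\subset\mO(V^*Y)$.

Put $A_n=\{a\in A(k):V^na=a\}$, a finite group of order prime to $p$. For $x\in X(\bF_q)$ and $a\in A_n$, the $n$-th iterate of \eqref{eq:h} acts on the fibre $\mL_{x,a}$ by a scalar $h_n(x,a)\in k$. The normalization gives
\begin{equation}\label{eq:norm}
h_n(c,a)=1\qquad\text{if }a\notin Y.
\end{equation}

\section{\bf Abelian schemes of $\GL_2$-type and their Frobenius traces}\label{sec:traces}

From here to the end of Section~\ref{sec:lift}, $f$ satisfies the hypotheses of Theorem~\ref{thm:C}. We remove from $D$ the points which are not cusps, and we fix $c\in D$. The goal of this section is to attach Frobenius traces to torsion points, at one prime $p$ which does not depend on the point.

Let $K$ be a number field over which $X$, $A$, $L$, $f$ and the points of $D$ are defined. Let $p\ge5$ be a prime which splits completely in $K$, at which these data have good reduction and $\theta(c')\ne0$ for each $c'\in D$. Fix an isomorphism $\Qbar_p\cong\bC$. It gives a place $\fp$ of $\Qbar$ and models over $\bZ_p$. We identify torsion points of order prime to $p$ with their reductions. Such a point $a$ is \emph{regular} if $\theta_a\bmod\fp$ vanishes at no point of $D$.

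\subsection{Descent and good reduction}
Let $a$ be regular of order $d$, and put $K_a=\bQ(\zeta_d)^+$. The local system $\bL_a$ is absolutely irreducible, has traces in $\mO_{K_a}$, and contains a non-trivial unipotent element. So it is defined over $K_a$ and preserves a lattice. By \eqref{eq:conj}, all its conjugates are real polarized variations of type $\{(1,0),(0,1)\}$. As in \cite{Sim92}, we obtain an abelian scheme $B_a$ over $U_\bC$ with multiplication by $\mO_{K_a}$, unique up to $K_a$-linear isogeny. Its \emph{identity summand}, the eigen-summand for the inclusion $K_a\subset\bC$, is $\bL_a$. The fibre of $B_a$ at $c$ is a torus, whose rational character group is a line over $K_a$.

For $g\in\Gal(\Qbar_p/\bQ_p)$, the identity summand of the de Rham bundle of the conjugate $B_a^g$ is the $g$-conjugate of the $g^{-1}$-summand of $B_a$. By \eqref{eq:conj}, its Higgs bundle is $f(\varepsilon(g)^{-1}ga)$. Hence there is a $K_a$-linear isogeny
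\begin{equation}\label{eq:galois}
B_a^g\sim B_{\varepsilon(g)^{-1}ga}.
\end{equation}
The action $a\mapsto\varepsilon(g)^{-1}ga$ is unramified, and the arithmetic Frobenius acts by $p^{-1}F=V^{-1}$.

\begin{lemma}\label{lem:model}
If $V^na=a$, then $B_a$ has, up to isogeny, a unique model over $U_{\bQ_q}$ with $K_a$-action whose torus at $c$ is split. This model extends to an abelian scheme over $U_{\bZ_q}$.
\end{lemma}

\begin{proof}
For $g\in\Gal(\Qbar_p/\bQ_q)$, the quasi-isogeny $B_a^g\to B_a$ is unique up to $K_a^\times$. Normalize it to preserve a chosen generator of the rational character group at $c$. This gives a descent datum, which is effective up to isogeny \cite[Theorem 8.2]{Rib92}. Two models differ by a character with values in $K_a^\times$, and this character is trivial if both tori are split.

Choose a prime $\ell\equiv1\pmod d$ with $\ell\not\equiv0,\pm1\pmod p$. Then $H^1(B_a,\bZ_\ell)$ is a sum of rank-$2$ pieces with geometric monodromy in $\SL_2(\bZ_\ell)$, a group of order prime to $p$. By the specialization theorem \cite[XIII]{SGA1}, each piece is geometrically isomorphic to a lisse sheaf on $U_{\bZ_p^{\rm ur}}$. On $U_{\bQ_p^{\rm ur}}$ the two differ by a character of the inertia group of $\bQ_p$. This group acts trivially on the line of invariants at $c$ of both: for the first because the torus is split, and for the second by Abhyankar's lemma. So the character is trivial. By the criterion of N\'eron--Ogg--Shafarevich, $B_a$ has good reduction at the generic point of the special fibre. It extends over $U_{\bZ_q}$ by \cite[Corollary 5]{VZ10}.
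\end{proof}

For $x\in U(\bF_q)$, let $t_x(a)\in\mO_{K_a}$ be the $K_a$-linear trace of Frobenius on $H^1(B_{a,x})$. Then
\begin{equation}\label{eq:weil}
|t_x(a)|\le2\sqrt q,\qquad \sigma(t_x(a))=t_x(\varepsilon(\sigma)a),
\end{equation}
the latter whenever both points are regular.

\subsection{Comparison with the flow}
Let $H(a)$ be the identity summand of the logarithmic de Rham bundle of $B_a$, over $W(k)[1/p]$.

\begin{lemma}\label{lem:lattice}
The connection $H(a)$ has a lattice $M(a)$ on $X_{W(k)}$ in which $\Fil$ is a subbundle and $\Gr M(a)=f(a)$. If $Va$ is also regular, there is a horizontal isomorphism $F^*H(a)\cong H(Va)$ which maps $F^*(M(a)+p^{-1}\Fil)$ onto $M(Va)$. In particular $\Gr\mH_a=f(Va)$.
\end{lemma}

Here $F^*$ is formed with local $W(k)$-linear liftings of Frobenius, glued as in \cite{Fal89}.

\begin{proof}
Lemma~\ref{lem:model} gives a lattice $M^\circ$ on $U_{W(k)}$ in which $\Fil$ is a subbundle. Let $p^r$ be the exact power of $p$ dividing its Higgs field. Then $\Fil+p^rM^\circ$ is horizontal, has $\Fil$ as a subbundle, and has Higgs field not divisible by $p$. Glue it to $H(a)$ and extend over the remaining closed points. This gives a bundle $M(a)$ with a logarithmic connection. If $v$ locally generates the saturated subsheaf $\Fil$, the divisor of $v\wedge\nabla v$ is flat over $W(k)$, so it is $\Div\theta_a$. By regularity this divisor avoids $D$. Thus $\Fil$ is a subbundle along $D$ as well, and $\Gr M(a)=f(a)$.

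By \eqref{eq:galois}, the Frobenius conjugate of $B_{Va}$ is isogenous to $B_a$. The relative Frobenius of $B_{Va}$ therefore gives an isomorphism $F^*H(a)\cong H(Va)$ of isocrystals on $U_k$. These are overconvergent \cite[Th\'eor\`eme 5]{Ber86}, and the isomorphism extends over $D$ by \cite[Theorem 6.4.5]{Ked07}. The reduction of the lattice $F^*(M(a)+p^{-1}\Fil)$ is $\mH_a$ \cite{LSZ19}, which is a stable connection of degree $0$. The reduction of $M(Va)$ is also stable, since its graded Higgs bundle is. Scale the isomorphism so that it is integral and non-zero modulo $p$. By stability it is then an isomorphism of lattices.
\end{proof}

The points $a$ with $a$ and $Va$ regular are Zariski dense. By Proposition~\ref{prop:flow}, $N^2$ is numerically trivial. So $f$ factors through the quotient of $A$ by the identity component of the kernel of the polarization map of $N$, and this quotient is an elliptic curve. Condition (L) passes to the quotient.

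\medskip
\noindent\emph{From now on $A$ is an elliptic curve, and $E=A^\vee$.} Enlarge $K$ so that $A[15]$ and the zeros of the sections $\theta(c')$, $c'\in D$, are rational, and choose $p$ again. We call a quantity \emph{bounded} if it is bounded in terms of the data in characteristic zero, independently of $p$ and $n$. We take $p$ larger than finitely many bounded quantities which will appear.

The trace of Frobenius $a_p$ of $A$ satisfies $a_p\equiv2\pmod{15}$ and $|a_p|\le2\sqrt p$, so $a_p\not\equiv0,1\pmod p$. Thus $A$ is ordinary and $|A(\bF_p)|$ is prime to $p$. For one of $\ell_0=3,5$, the order of $a_p$ in $\bF_p^\times$ is not a power of $\ell_0$. We always take $n=\ell_0^j$, with $j\to\infty$. Then
\begin{equation}\label{eq:n}
p\nmid|E(\bF_q)|,\qquad A[\ell_0^j]\subset A_n.
\end{equation}
Indeed $|E(\bF_q)|\equiv1-a_p^n\pmod p$, and $V$ is the identity on $A[\ell_0]$.

\begin{proposition}\label{prop:congruence}
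For regular $a\in A_n$ and $x\in U(\bF_q)$, we have $t_x(a)\equiv h_n(x,a)\pmod\fp$.
\end{proposition}

\begin{proof}
By \eqref{eq:cusp}, all the points $V^ia$ are regular. Consider the maps $F^*M(V^ia)\to M(V^{i+1}a)$ of Lemma~\ref{lem:lattice}. Each has determinant of valuation one. Modulo $p$ it kills $F^*\Fil$, and on the quotients by $\Fil$ it induces a non-zero constant multiple of $h(\cdot,V^ia)$. As $H(a)$ is irreducible, the composite $F^{n*}H(a)\to H(a)$ is a constant multiple of the $q$-Frobenius of $B_a$. The constant is a unit, by comparison of determinants. Hence there is $\kappa\in k^\times$ such that the trace of Frobenius at any $x\in U(\bF_{q^r})$ is congruent to $\kappa^rh_{nr}(x,a)$.

The function $\kappa^rh_{nr}(x,a)$ is the trace function of a $k$-local system of rank one on an open subset of $X_{\bF_q}$. By \eqref{eq:norm} we may take this subset to contain $c$, and Frobenius at $c$ acts by $\kappa$. By Chebotarev's theorem, the local system is generically the identity summand of $H^1_{\text{\rm\'et}}(B_a,\bF_p)\otimes k$. Since $B_a$ has split toric reduction at $c$, rigid uniformization shows that the decomposition group at $c$ acts trivially on this space. So $\kappa=1$.
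\end{proof}

\subsection{Integrality of the Fourier coefficients}
For $a\in A_n$, the canonical isomorphism $F^{n*}P_a\cong P_{V^na}=P_a$ acts on the fibre at $u\in E(\bF_q)$ by a scalar. Write $\chi_a(u)$ for this scalar and for its Teichm\"uller lift. It is the pairing between the kernels of the dual isogenies $V^n-1$ and $F^n-1$, and it is perfect by \eqref{eq:n}. It is also the trace function of the reduction of the local system $\chi_{\pm a}$. The sign is a matter of convention and is irrelevant, since $f$ is even.

Let $\gamma_c$ be a loop around $c$. For $\gamma\in\pi_1(U(\bC))$ put
\[[\gamma]_a=\tr\bigl(\gamma(\gamma_c-1)\mid\bL_a\bigr).\]
By (L), $[\gamma]\in\bZ[\Lambda]$. Since $\bL_a$ is irreducible and $c$ is a cusp, we may fix $\delta$, independently of $p$, with $[\delta]\ne0$. The non-regular points of order prime to $p$ lie in $A(\bF_p)$. Choose $1\ne\lambda\in\Lambda$ trivial on them, and put
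\[\Delta=(\lambda-1)[\delta]=\sum_{i=1}^r\delta_i\lambda_i,\qquad\delta_i\in\bZ\setminus\{0\},\quad\lambda_i\in\Lambda\text{ distinct}.\]
The characters $\lambda_i$ depend on $p$, but $\sum|\delta_i|$ is bounded. Define $w\colon U(\bF_q)\times E(\bF_q)\to\bC$ by
\begin{equation}\label{eq:w}
\Delta(a)t_x(a)=-\sum_{u\in E(\bF_q)}w(x,u)\chi_a(u)\qquad(a\in A_n),
\end{equation}
where the left side is $0$ if $\lambda(a)=1$.

\begin{proposition}\label{prop:integer}
The values of $w$ are integers, and the mean of $w^2$ is bounded.
\end{proposition}

\begin{proof}
The second assertion follows from \eqref{eq:weil} and Parseval's identity. By \eqref{eq:weil} again, $w$ takes values in $|A_n|^{-1}\bZ$. It remains to prove integrality at each prime $\ell\ne p$.

Fix $\Qbar\subset\Qbar_\ell$. The identity summand of $H^1(B_a,\Qbar_\ell)$ is a representation of $\pi_1(U_{\bQ_q})$, and the formula for $[g]_a$ makes sense for all $g$ in this group. Write $g=\gamma s$, with $\gamma$ in the geometric fundamental group and $s$ in the decomposition group at $c$. The element $s$ fixes the image of $\gamma_c-1$, because the torus is split. Thus $[g]_a=[\gamma]_a$. The element $\gamma$ is a limit of topological loops and does not depend on $a$. So $a\mapsto[\gamma]_a$ is a $\bZ_\ell$-linear combination of characters of $A_n$.

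Now use the identity
\[[\delta]\tr(g)=[g\delta]-[\delta^{-1}g].\]
To check it, choose a basis in which $[g]$ is the lower left entry of $g$, and recall that $\det\delta=1$. Take for $g$ a lift of Frobenius at $x$, and multiply by $\lambda-1$. This shows that $\Delta t_x$ is a $\bZ_\ell$-linear combination of characters of $A_n$.
\end{proof}

\section{\bf The Fourier--Mukai transform of the Hasse invariant}\label{sec:FM}

We now realize $w$ modulo $p$ by local systems on $S=X\times E$. In this section the base field is $\bF_p$.

\subsection{A Frobenius module on $S$}
Let $P$ be the Poincar\'e bundle on $E\times A$, and put $\FM(\mG)=R\pr_{X\times A*}(\mG\otimes P)$ for a coherent sheaf $\mG$ on $S$. This functor is an equivalence of derived categories, and it turns direct image by $F\colon E\to E$ into $V^*$ \cite{Muk81}. By adjunction we get a bijection
\begin{equation}\label{eq:bij}
\Hom(F^*\mG,\mG)\cong\Hom\bigl((F\times1)^*\FM(\mG),(1\times V)^*\FM(\mG)\bigr).
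\end{equation}
It sends a Frobenius structure on $\mG$ to the map it induces on cohomology. It is functorial and commutes with base change on $X$.

Let $m=\deg Y=\frac12\deg N$ and $\mG=L^{-1}\boxtimes\pr_{E*}(\mO(Y)\otimes P^{-1})$. This is a bundle of rank $m$ and of degree $-1$ on the fibres $\{x\}\times E$, and $\FM(\mG)=\mL[-1]$. Let $\varphi\colon F^*\mG\to\mG$ correspond to \eqref{eq:h}.

Apply the coherent trace formula \cite[III, 6.12]{SGA5} to $F^n$ acting on $\mG_x\otimes P_a$. It reads
\[\sum_{u\in E(\bF_q)}\tr(\varphi^n\mid\mG_{x,u})\,\chi_a(u)=-h_n(x,a).\]
Let $u_i\in E(\bF_q)$ be the point with $\lambda_i(a)=\chi_a(u_i)$ on $A_n$. Proposition~\ref{prop:congruence} and Fourier inversion, which is allowed modulo $p$ by \eqref{eq:n}, give
\begin{equation}\label{eq:wmodp}
w(x,u)\equiv\sum_{i=1}^r\delta_i\tr(\varphi^n\mid\mG_{x,u-u_i})\pmod p.
\end{equation}

\begin{lemma}
We have $\det\varphi\ne0$.
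\end{lemma}

\begin{proof}
We check this on $\{c\}\times E$. The support of $Y$ lies in $A(\bF_p)$, where $V$ is injective. Since $V^*Y\ge Y$, the map $V$ permutes the points of $Y$ and preserves their multiplicities. Let $T=\mO(Y)/\mO$. Then $h(c)$ induces a map $T\to V^*T$ which is bijective on the stalks at the points of $Y$.

Put $\mU=\pr_{E*}(T\otimes P^{-1})$, a semistable bundle of degree $0$. It contains $\mG_c$ with colength one, and by \eqref{eq:bij} $\varphi$ extends to $F^*\mU\to\mU$. The cokernel of this map is semistable of degree $0$. So it corresponds to a quotient $T'$ of $T$ for which $T\to V^*T\to V^*T'$ vanishes. This forces $T'=0$.
\end{proof}

Where $\det\varphi\neq0$, the solutions of $\varphi(F^*y)=y$ form an $\bF_p$-local system $\bV$ of rank $m$ \cite[4.1.1]{Kat73}. Its trace function is $\tr(\varphi^n)$.

\subsection{Ramification on the generic fibre}
Let $\etab$ be a geometric generic point of $X$. For an $\bF_p$-local system on an open subset of $E_\etab$, a \emph{$\varphi$-lattice} is an extension of the associated Frobenius module to a bundle on $E_\etab$ on which $\varphi$ is regular. Taking determinants shows that a $\varphi$-lattice has degree $\le0$. If the degree is $0$, then $\varphi$ is bijective, the lattice is semistable and the local system is unramified. A sum of $\varphi$-lattices is one, so there is a largest.

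\begin{proposition}\label{prop:V1}
Exactly one composition factor $\bV_1$ of $\bV$, counted with multiplicity, is ramified on $E_\etab$. Its restriction to $E_\etab$ is absolutely irreducible, and its largest $\varphi$-lattice has degree $-1$.
\end{proposition}

\begin{proof}
A composition series of $\bV|_{E_\etab}$ gives a filtration of $\mG_\etab$ by subbundles, whose graded pieces are $\varphi$-lattices. Their degrees add up to $-1$. So one piece $\mG_1$ has degree $-1$, and the others have degree $0$ and are unramified.

Suppose that the local system of $\mG_1$ is unramified too. Then $\mG_1$ has colength one in a $\varphi$-lattice of degree $0$. The quotient is a skyscraper at a point $u$, with non-zero Frobenius. The transform $\FM$ of a semistable bundle of degree $0$ vanishes at the generic point of $A_\etab$. So there is a rational isomorphism $P_u\dashrightarrow\mL_\etab$ compatible with the structures \eqref{eq:bij}. On $P_u$ this structure is a non-zero map between line bundles of degree $0$, so it has no zeros. If $Y'$ is the divisor of the rational isomorphism, then on $A_\etab$
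\[\Div h=V^*Y'-F_*Y'.\]
Evaluating at $Fb$ shows that the multiplicities satisfy $Y'(pb)\ge Y'(b)$ for all $b$. A negative multiplicity would pass to the infinitely many iterated preimages under $p$, so $Y'\ge0$. The support of $Y'$ is then stable under $p$, and consists of torsion points. Thus $\Div h$ is defined over $k$, and $h$ is a pure tensor. This contradicts Lemma~\ref{lem:pure}.

So this factor is ramified, and $\mG_1$ is its largest $\varphi$-lattice. Let $\bF_{p^s}$ be its field of endomorphisms. This field preserves $\mG_1$ and splits it into $s$ summands, permuted cyclically by $\varphi$. Their degrees satisfy $pd_i\le d_{i+1}$. So they are all $\le0$, and if one vanishes then all do. Their sum is $-1$, whence $s=1$.

Finally, let $\bV_1$ be the composition factor of $\bV$ whose restriction contains this factor. By Clifford's theorem all constituents of that restriction are conjugate, hence ramified. So there is only one.
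\end{proof}

\subsection{The degree of the branch divisor}

\begin{lemma}\label{lem:branch}
If the geometric monodromy group of $\bV_1$ has bounded order, then its branch divisor in $S_k$ has bounded degree.
\end{lemma}

\begin{proof}
The section $\det\varphi$ lies in $(\det\mG)^{1-p}$, so its divisor has degree $p-1$ times a bounded number. It suffices to show that it vanishes to order at least $(p-1)/e$, with $e$ bounded, along each component of the branch divisor.

Work over the strictly henselian local ring of such a component, with valuation $v$. Filter $\mG$ according to a composition series of $\bV$ over the fraction field. The determinant is the product of those of the graded pieces. As the monodromy of $\bV_1$ has order prime to $p$, some piece has a tame splitting field of bounded degree $e>1$. Let $G$ be the matrix of $\varphi$ on this piece, and let $y\ne0$ solve $y=Gy^{(p)}$. No non-zero solution has positive valuation. If $v(y)=0$, then for $\sigma$ in inertia $\sigma y-y$ is a solution of positive valuation, so $y$ is invariant, which it is not. Hence $v(y)\le-1/e$. From $y^{(p)}=G^{-1}y$ we get $pv(y)\ge v(y)-v(\det G)$, that is, $v(\det G)\ge(p-1)/e$.
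\end{proof}

\section{\bf Lifting from characteristic $p$ to characteristic zero}\label{sec:lift}

We prove Theorem~\ref{thm:C}, and with it Theorem~\ref{thm:A}, in five steps. We bound the monodromy of $\bV_1$, lift its coefficients, lift it to a surface in characteristic zero, identify its twisted cohomology with $\bL_a$, and extract the root system. The prime $p$ is large and fixed, and $q\to\infty$. Constants in $O(\cdot)$ may depend on $p$, but not on $q$ or $a$.

\subsection*{{\bf Step 1).} The monodromy of $\bV_1$ is bounded}
Let $\tau_i$ denote translation of local systems by $u_i$. By \eqref{eq:n}, the order of $u_i-u_{i'}$ tends to infinity for $i\ne i'$. So for large $q$ the $\tau_i\bV_1$ have pairwise disjoint branch loci on $E_\etab$.

Let $J$ be the geometric monodromy group of $\bigoplus_i\tau_i\bV^{\rm ss}$. Let $\Theta=g_0J$ be the coset of the arithmetic monodromy group which contains the Frobenius elements of the $\bF_q$-points. Define
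\[\Psi\colon\Theta\to\bF_p,\qquad\Psi(g)=\sum_i\delta_i\tr(g\mid\tau_i\bV^{\rm ss}),\]
and let $\psi\colon\Theta\to\bZ$ be its lift with values in $(-p/2,p/2)$. By \eqref{eq:wmodp}, $|\psi(\mathrm{Frob}_{x,u})|\le|w(x,u)|$. The Frobenius classes equidistribute in $\Theta$ with error $O(q^{-1/2})$. This is the Lang--Weil estimate, which is uniform because the translates form an algebraic family. By Proposition~\ref{prop:integer}, the mean of $\psi^2$ on $\Theta$ is at most a bounded number $C$.

Let $J_0=\{j\in J:\Psi(gj)=\Psi(g)\text{ for all }g\in\Theta\}$. As $\Psi$ is a class function, $J_0$ is normalized by $J$ and by $g_0$.

\begin{lemma}
The index of $J_0$ in $J$ is bounded.
\end{lemma}

\begin{proof}
The functions $g\mapsto\Psi(jg)$, for $j\in J$, are matrix coefficients. So they span a space of dimension at most $M=rm^2$. Choose $M$ of them which span it, and view them as a map $\Theta\to\bF_p^M$. The fibres of this map are the cosets of $J_0$. By Chebyshev's inequality, on at least half of $\Theta$ all the coordinates have lifts of absolute value at most $\sqrt{2MC}$. Hence $[J:J_0]\le2(2\sqrt{2MC}+1)^M$.
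\end{proof}

Decompose the function $j\mapsto\Psi(g_0j)$ into matrix coefficients of pairwise non-isomorphic irreducible $k[J]$-modules. Only constituents of the $\tau_i\bV^{\rm ss}$ occur. By Proposition~\ref{prop:V1} and the disjointness of the branch loci, $\tau_1\bV_1$ has multiplicity one among them. Its component is thus $\delta_1\tr(g_0j\mid\tau_1\bV_1)$, which is non-zero. Each component is invariant under the normal subgroup $J_0$. So $J_0$ acts trivially on $\tau_1\bV_1$, and the geometric monodromy group of $\bV_1$ has bounded order.

\subsection*{{\bf Step 2).} Lifting the coefficients}
A bounded power of any element of the arithmetic monodromy group of $\bV_1$ centralizes the geometric group, and so is a scalar. The arithmetic group therefore has order prime to $p$. Let $\bW$ be the Brauer lift of $\bV_1$, a $\Qbar$-local system with finite monodromy. Let $\omega(x,u)$ be its trace function, extended by zero.

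\begin{lemma}\label{lem:corr}
The character of the geometric monodromy of $\bW$ is rational. There is $c_0>0$ such that, for large $q$,
\begin{equation}\label{eq:corr}
\Bigl|\sum_{x,u}w(x,u)\,\overline{\omega(x,u-u_1)}\Bigr|\ge c_0q^2.
\end{equation}
\end{lemma}

\begin{proof}
Form the semidirect product of $J/J_0$ with the cyclic group generated by the automorphism induced by $g_0$. This group has bounded order, and $\Theta/J_0$ is identified with a coset in it. For each $g_0$-stable irreducible representation $\rho$ of $J/J_0$ over $\Qbar$, choose an extension $\tilde\rho$ to the semidirect product. The functions $\tr\tilde\rho$ form an orthonormal basis of the class functions on the coset. Write
\[\psi=\sum_\rho c_\rho\tr\tilde\rho.\]
There are only boundedly many possibilities for the group and for $\psi$. So the $c_\rho$ lie in a finite set of algebraic numbers which does not depend on $p$. As $p$ is large, $c_\rho\ne0$ if and only if $c_\rho\not\equiv0\pmod\fp$. By Step 1, this implies that the reduction of $\rho$ is a constituent of some $\tau_i\bV^{\rm ss}$, and it holds for $\rho_1=\tau_1\bW$.

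Since $\psi$ is integer valued, the set of $\rho$ with $c_\rho\ne0$ is stable under Galois conjugation. A conjugate of $\rho_1$ has the same kernel as $\rho_1$, and hence the same branch locus on $E_\etab$. The only constituent with this branch locus is $\tau_1\bV_1$. So $\rho_1$ is isomorphic to all its conjugates.

If $w\ne\psi(\mathrm{Frob})$ at a point, then $|w|>p/2$ there. Hence $|w-\psi(\mathrm{Frob})|\le4w^2/p$ wherever both are defined. The remaining $O(q)$ points contribute $O(q^{3/2})$ to the sum, by the Cauchy--Schwarz inequality. So the mean of $w\cdot\overline{\tr\tilde\rho_1}$ differs from $c_{\rho_1}$ by at most $p^{-1}$ times a bounded number, plus $o(1)$. Finally $\tr\tilde\rho_1$ and $\omega(x,u-u_1)$ differ by a constant factor of modulus one, by Schur's lemma.
\end{proof}

On $E_\etab$, let $C'$ be the tame Galois cover which trivializes $\bV_1$. The largest $\varphi$-lattice of $\bV_1$ is the sheaf of invariants in $\mO_{C'}\otimes\bV_1$. Its degree is minus the sum of all the local exponents, taken in $[0,1)$. Since $\bW$ is geometrically self-dual, the non-zero exponents are symmetric about $1/2$. Proposition~\ref{prop:V1} now gives
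\begin{equation}\label{eq:two}
\sum_{s\in E_\etab}\operatorname{codim}\bW^{I_s}=2,
\end{equation}
where $I_s$ is the inertia group at $s$. Also $\bW$ is irreducible and ramified on $E_\etab$. So $H^0$ and $H^2$ of $j_*(\bW\otimes\chi_a)$ vanish, and $\bM_a(\bW)$ has generic rank $2$ for every $a$.

\subsection*{{\bf Step 3).} Lifting to a surface in characteristic zero}
By Lemma~\ref{lem:branch}, the branch divisor of $\bW$ has bounded degree. Reduced divisors of bounded degree on $X\times E$ are parametrized by a scheme of finite type over a localization of $\mO_K$. Invert finitely many primes. By noetherian induction, this scheme becomes a disjoint union of smooth locally closed subschemes, over each of which
\begin{itemize}
\item the universal divisor has a simultaneous embedded resolution;
\item the divisor is finite \'etale over an open set $U'\subset U$ whose complement in $X$ is finite \'etale over the base.
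\end{itemize}
We may assume that $p$ was not inverted. Lift the branch divisor within its stratum to the strict henselization of $\bZ_{(p)}$ in $\Qbar$. By \cite[XIII]{SGA1}, the geometric local system $\bW$ lifts with it, since its monodromy has order prime to $p$. For $a\in A_n$, the sheaf $\bM_a(\bW)$ is lisse on the model of $U'$. By Abhyankar's lemma it is tame at the boundary.

\subsection*{{\bf Step 4).} Identification of the two families}
Put $b_x(a)=-\sum_u\omega(x,u)\chi_a(u)$. For $x$ in $U'$, this is the trace of Frobenius on $\bM_a(\bW)$ up to $O(1)$. By Parseval's identity, \eqref{eq:w} and \eqref{eq:corr} give
\[\frac1{|A_n|}\sum_{a\in A_n}|\Delta(a)|\,\Bigl|\sum_xt_x(a)\overline{b_x(a)}\Bigr|\ge c_0q^2.\]
On the special fibre, the $\ell$-adic sheaves $\bL_a$ and $\bM_a(\bW)$ are tame, of rank $2$, and pure of weight one. The first is geometrically irreducible. By \cite{Del80}, the inner sum is always $O(q^2)$, and it is $O(q^{3/2})$ unless the two are geometrically isomorphic. They are therefore geometrically isomorphic for a proportion of $a\in A_n$ which stays away from $0$. Both are lisse and tame on the model of $U'$. So for these $a$ they are isomorphic on $U'_\bC$ as well.

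Fix $\gamma\in\pi_1(U'(\bC))$. The function $a\mapsto\tr(\gamma\mid\bM_a(\bW))$ lies in $\bC[\Lambda]$. Indeed $\Lambda=H_1(E(\bC),\bZ)$, and the trace is an alternating trace on a finite complex of free $\bC[\Lambda]$-modules which computes the twisted cohomology. A non-zero element of $\bC[\Lambda]$ vanishes on a proportion $O(\ell_0^{-j})$ of each coset of $A[\ell_0^j]$, with a constant depending on the element. By \eqref{eq:n} and (L), the traces of $\gamma$ on $\bL_a$ and $\bM_a(\bW)$ agree identically. Thus
\begin{equation}\label{eq:iso}
\bL_a\cong\bM_a(\bW)\quad\text{on }U'\qquad\text{for all }a\in A(\bC).
\end{equation}

\subsection*{{\bf Step 5).} The root system}
We now work in characteristic zero, and we pass freely to finite covers of $X$. So the branch points of $\bW$ are given by maps $X\to E$. By \eqref{eq:two} there are one or two of them. Suppose that there is only one, $s_1$, or that there are two with constant difference. After translation by $s_1$ and a further cover, $\bW$ is pulled back from $E$. Then $\bM_a(\bW)$ has scalar monodromy, contradicting \eqref{eq:iso}. So there are two branch points $s_1,s_2$, and $s_1-s_2$ is not constant.

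The local monodromies $T_1,T_2$ each fix a hyperplane. Their traces are rational, so they are reflections of order $2$. An eigenvalue of multiplicity one forces the Schur index to be one. Hence $\bW$ is defined over $\bQ$.

Let $\Gamma$ be the monodromy group of a fibre. We claim that $T_1$ and $T_2$ are conjugate in $\Gamma$. Multiply together the equations of the hyperplanes in the $\Gamma$-orbit of the mirror of $T_1$. The group $\Gamma$ acts on this product by a character. That character is $-1$ on reflections with mirror in the orbit, and $+1$ on all other reflections. Since $T_1T_2$ is a commutator, the claim follows.

Choose a rational invariant inner product and a rational vector $\alpha$ with $T_1\alpha=-\alpha$. Put $R=\Gamma\alpha$. Its elements have equal length. The product of the reflections in two of them has finite order, so the cosine of their angle, being rational, lies in $\{0,\pm\frac12,\pm1\}$. Thus $R$ is a simply laced root system. It spans the stalk, by irreducibility. Its Weyl group is the normal subgroup of $\Gamma$ generated by $T_1$ and $T_2$. The whole monodromy group of $\bW$ preserves the $\Gamma$-conjugacy class of $T_1$, so it lies in $\Aut(R)$.

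The action on the set of irreducible components of $R$ factors through $\pi_1(U')\times\pi_1(E)$, and $\pi_1(E)$ acts transitively. After a cover, $\pi_1(U')$ acts trivially. The stabilizer of one component then defines an isogeny $E'\to E$, and $\bW$ is the direct image of a local system $\bW'$ on an open subset of $U'\times E'$ whose root system is that component. It has exactly one branch point above each $s_i$. If $\iota$ is the dual isogeny, then $\bM_a(\bW)=\bM_{\iota(a)}(\bW')$. So we may assume that $R$ is irreducible.

Finally choose $s\colon X\to E$ with $2s=s_1+s_2$. Translation by $s$ turns $\bW$ into a Hurwitz datum $\bW^0$ with $z=s_1-s$, and $\bM_a(\bW)=\bM_a(\bW^0)\otimes s^*\chi_a$. Both $\bM_a(\bW)$ and $\bM_a(\bW^0)$ have trivial determinant, by \eqref{eq:iso} and Lemma~\ref{lem:det} below. So $s^*\chi_a^2$ is trivial for all $a$, and $s$ is constant. This proves Theorems~\ref{thm:C} and~\ref{thm:A}. \qed

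\section{\bf Constructing torsion families from root systems}\label{sec:exist}

We prove Theorem~\ref{thm:B}. Fix a Hurwitz datum, and put $A=E^\vee$ and $\bM_a=\bM_a(\bW)$. After a finite base change, the monodromy group of $\bW$ equals the monodromy group $\Gamma$ of a fibre. We may also assume that the $\Gamma$-covers of $E$ form a regular semistable family $\varpi\colon\mC\to X$, smooth over $U$, with a $\Gamma$-invariant morphism $g\colon\mC\to E$.

Then $\bM_a=(R^1\varpi_*g^*\chi_a\otimes\bQ R)^\Gamma$ is a polarized complex variation of Hodge structure with unipotent local monodromy. Its Hodge bundles are
\[E^{1,0}_a=\bigl(\varpi_*(\omega_{\mC/X}\otimes g^*P_a)\otimes\bQ R\bigr)^\Gamma,\qquad E^{0,1}_a=\bigl(R^1\varpi_*g^*P_a\otimes\bQ R\bigr)^\Gamma.\]
The corresponding groups in the other degrees vanish, since $\bW\otimes\chi_a$ has no invariants on a fibre. The two non-zero local exponents equal $1/2$. So these are line bundles on $X\times A$, whose formation commutes with base change. The Higgs field $\theta_a$ is cup product with the Kodaira--Spencer class, and depends algebraically on $a$.

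\subsection{The map to the moduli space}

\begin{lemma}\label{lem:det}
The determinant of $\bM_a$ is trivial.
\end{lemma}

\begin{proof}
Let $du$ be an invariant form on $E$, and let $T$ be the cokernel of $g^*du\colon\mO_\mC\to\omega_{\mC/X}$. Then
\[E_a^{1,0}\otimes E_a^{0,1}=\det\bigl(R\varpi_*(T\otimes g^*P_a)\otimes\bQ R\bigr)^\Gamma.\]
The map $(\varpi,g)\colon\mC\to X\times E$ contracts the vertical components of the support of $T$. So the class of $(R(\varpi,g)_*T\otimes\bQ R)^\Gamma$ is the sum of one line bundle on each of the two graphs and a class supported on points. Twisting by $P_a$ therefore multiplies the determinant by $z^*P_a\otimes(-z)^*P_a\cong\mO_X$. A unitary local system of rank one is determined by its line bundle, so $\det\bM_a=\det\bM_0$. The local system $\bM_0$ is symplectic.
\end{proof}

\begin{lemma}
For every $a$ we have $\deg E^{1,0}_a>0$ and $\theta_a\neq0$.
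\end{lemma}

\begin{proof}
By polystability the two assertions are equivalent, and the degree does not depend on $a$. So it suffices to rule out that $\theta_a(x)=0$ for all $a$, at a point $x\in U$ where $dz\ne0$.

A generator $\omega_a$ of $E^{1,0}_{a,x}$ is a $1$-form on $E$ with values in $\bW\otimes P_a$. Its singular part at $\pm z$ is $\sigma_\pm(a)\,\alpha_\pm\,du/\sqrt{u\mp z}$, where $\alpha_\pm$ is a root. The inner product $(\omega_a,\omega_{-a})$ is a quadratic differential on $E$. The residues $r_\pm$ of $(\omega_a,\omega_{-a})/du$ at $\pm z$ are non-zero multiples of $\sigma_\pm(a)\sigma_\pm(-a)$, and $r_++r_-=0$. Since the branch points move with velocities $\pm dz$, the pairing $\langle\theta_a\omega_a,\omega_{-a}\rangle$ is a non-zero multiple of $(r_+-r_-)\,dz$.

If this vanishes for all $a$, then $\sigma_+$ and $\sigma_-$ vanish identically, because $A$ is irreducible. Then $\omega_a/du$ is a non-zero invariant section of $g^*P_a\otimes\bQ R$ on $\mC_x$. There is no such section.
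\end{proof}

We obtain a morphism $f\colon A\to\HIG$. It is even, because $\bM_{-a}=\bM_a^\vee\cong\bM_a$. So it has the form \eqref{eq:f}.

\begin{lemma}\label{lem:fibres}
There is an integer $d>0$ such that $f(a)=f(b)$ implies $da=\pm db$. In particular $f$ is not constant.
\end{lemma}

\begin{proof}
Let $\beta\in H_1(E(\bC),\bZ)$ be primitive. Move $z$ along a general closed straight line in the class $\beta$. A multiple $d\beta$ of this path lifts to a loop $\gamma$ in $U$. Cut $E$ along two circles parallel to $\beta$ into two annuli, one containing the path of $z$ and the other that of $-z$. For general $a$, the sheaf $\bW\otimes\chi_a$ has no cohomology on the circles. So along $\gamma$, the local system $\bM_a$ is the sum of the cohomologies of the two annuli, each of dimension one.

Translation by $\pm z$ trivializes the two families of annuli. Since $\bW$ has finite monodromy, after enlarging $d$ the loop $\gamma$ acts on the two summands by $\chi_a(\beta)^{d}$ and $\chi_a(\beta)^{-d}$. By continuity,
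\[\tr(\gamma\mid\bM_a)=\chi_{da}(\beta)+\chi_{da}(\beta)^{-1}\qquad\text{for all }a.\]
Apply this, with a common $d$, to a basis $\beta_1,\beta_2$ and to $\beta_1+\beta_2$. These three traces determine $\chi_{da}$ up to inversion.
\end{proof}

\subsection{Proof of (1) and (2)}
Let $a$ have finite order $n'$. Pull back $\mC$ along multiplication by $n'$ on $E$. This gives an \'etale cover of $\mC$ with an action of $\Gamma\times E[n']$, and $\bM_a$ is a multiplicity space in its first cohomology. It is defined over $\bQ(\zeta_{n'})$, with conjugates $\bM_{ia}$. So it is an eigen-summand of an isogeny factor of $\GL_2$-type of the Jacobian. This is (T2).

Discard the finitely many primes at which $\mC$ or $f$ has bad reduction, which ramify in the field of definition, or which divide $6|\Gamma|$. At every other place, the \'etale cover stays semistable whenever $p\nmid n'$. By \eqref{eq:faltings}, $\Phi(f(a))=f(pa)$ for all $a$ of order prime to $p$. Proposition~\ref{prop:flow} extends this to all $a$, which is (T1).

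In (2), torsion implies motivic by (T2), and motivic implies bounded period by \eqref{eq:faltings}. Suppose that $f(a)$ has period dividing $r$ at almost all places. Lemma~\ref{lem:fibres} remains true modulo almost all places. So $(p^{2r}-1)da$ reduces to zero at almost all places. By a theorem of Pink \cite[\S5]{Pin04}, a point of infinite order is not killed by $p^{2r}-1$ at a set of places of positive density. Hence $a$ is torsion. This use of Pink's theorem follows \cite{LSW22}.

\subsection{Every type occurs}

\begin{lemma}\label{lem:cyclic}
There are $w\in\Aut(R)$ and $\alpha\in R$ such that the $w$-orbit of $\alpha$ spans the root lattice.
\end{lemma}

\begin{proof}
In type $A_m$, take $\alpha=e_1-e_2$ and let $w$ permute $e_1,\dots,e_{m+1}$ cyclically. In type $D_m$, take the same $\alpha$ and $w\colon e_1\mapsto e_2\mapsto\dots\mapsto e_m\mapsto-e_1$.

In type $E_m$, number the simple roots so that $\alpha_1,\dots,\alpha_{m-1}$ form a chain and $\alpha_0$ is joined to $\alpha_3$. Take $\alpha=\alpha_3$ and $w=s_0s_1\cdots s_{m-1}$. Then $w\alpha_i=\alpha_{i+1}$ for $i=1$ and for $3\le i\le m-2$, while
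\[w\alpha_0=\alpha_1+\alpha_2+\alpha_3,\qquad w\alpha_2=\alpha_0+\alpha_3,\qquad w\alpha_{m-1}=-\sum_i\alpha_i.\]
The span of the orbit contains $\alpha_3,\dots,\alpha_{m-1}$ and $\beta=\alpha_0+\alpha_1+\alpha_2$. Since $w\beta-\beta=\alpha_2+2\alpha_3$, it contains $\alpha_2$, then $\alpha_1=w^{-1}\alpha_2$, and then $\alpha_0$.
\end{proof}

The reflections in this orbit generate the Weyl group, because a simply laced root system is the set of shortest vectors in its lattice.

Take $z_0$ in a small disc around $0\in E$. Define a representation of $\pi_1(E\setminus\{\pm z_0\})$ as follows. The loops around $\pm z_0$ both go to the reflection $s_\alpha$. Two standard generators outside the disc go to $w$ and $1$. As $z$ varies in $E\setminus E[2]$, the curves $E\setminus\{\pm z\}$ form a fibration with the section $0$. The representation has finite image, so it is fixed by a subgroup of finite index in the fundamental group of the base. It therefore extends to a Hurwitz datum on a finite cover $X\to E$.

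Let $c\in X$ be the point reached as $z_0\to0$. The local monodromy at $c$ is a power of the Dehn twist about the boundary circle of the disc, on which $\bW\otimes\chi_a$ is trivial. By the Picard--Lefschetz formula, its logarithm is a non-zero multiple of the composite
\[\bM_a\longrightarrow H^1(\text{circle})=\bC R=H^0(\text{circle})\longrightarrow\bM_a.\]
Let $I_a\subset\bC R$ be the space of invariants of $\bW\otimes\chi_a$ outside the disc. By the Mayer--Vietoris sequence, the second map has kernel $\alpha^\perp+I_a$. By duality, the image of the first map is the orthogonal complement of this kernel. An eigenvector of $w$ cannot be orthogonal to $\alpha$, by Lemma~\ref{lem:cyclic}. Hence the local monodromy of $\bM_a$ at $c$ is trivial exactly when $I_a\ne0$. The set $\Sigma_c$ of such $a$ is finite, and is in bijection with the set of eigenvalues of $w$. So $c$ is a cusp.

\subsection{Commensurability}
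For any cusp $c$ of a torsion family over an elliptic curve, let $\Sigma_c$ be the finite set of $a$ with trivial local monodromy at $c$. Define the \emph{index} of $c$ as the number of orbits on $\Sigma_c$ of the group of translations preserving $\Sigma_c$. The index is unchanged by finite covers of $X$ and by isogenies. So the finite set of indices of the cusps depends only on the commensurability class.

In the family of type $A_m$ just constructed, $\Sigma_c$ is the set of non-zero elements of a cyclic group of order $m+1$. Its stabilizer has order dividing both $m$ and $m+1$, so the index is $m$. There are thus infinitely many commensurability classes, and Theorem~\ref{thm:B} is proved. \qed

\begin{remark}
In type $A_1$ the computation above applies to every cusp, and gives index $1$. So for $m\ge2$ the families of type $A_m$ constructed here are not commensurable with the family of Theorem~\ref{thm:known}.
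\end{remark}

\end{document}
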